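\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Es}{\mathbb{E}_{\mathrm{sim}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ah}{\hat\alpha}

\title{Riesz Representers Are No Harder to Learn Than Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debiased machine learning needs an estimate of a Riesz representer. Chernozhukov, Newey, Quintas-Mart\'inez and Syrgkanis bound the error of Riesz regression by the critical radii of two bounded function classes. We replace these radii by the error that an arbitrary regression learner would make if it were given noisy values of the representer. The bound holds separately for each distribution of the data, has no logarithmic loss, and has constant one on the approximation error. It needs only second moments of the functional, and it allows mean square continuity to fail. It follows that estimating representers and estimating regressions are minimax equivalent over every bounded model, with unknown design. For functionals that integrate against a signed measure, a second estimator has exactly the bias of the regression learner and no larger variance, at every point. Generalized regressions and nonlinear effects are also covered. Both estimators are computationally expensive. We prove that any reduction with this guarantee must call the learner exponentially many times, even for the average treatment effect.
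\end{abstract}

\section{Introduction}

Treatment effects, policy effects and average derivatives are linear functionals of a regression. Debiased estimators of these parameters use a second unknown function, the Riesz representer $\alpha_0$. Regression has a large supply of learners and error bounds. These cannot be applied directly to $\alpha_0$, because the data usually contain no outcome whose conditional mean is $\alpha_0$.

\citet{CNQS}, henceforth CNQS, estimate $\alpha_0$ by minimizing a sample loss that involves only the functional $m$ of interest. For the minimizer over a class $\A$, their Theorems 2.1 and 3.2 give, with probability $1-\zeta$,
\begin{equation}\label{eq:old}
\|\ah-\alpha_0\|^2\le C\Big(M\delta_n^2+\|\alpha_*-\alpha_0\|^2+\frac{M\ln(1/\zeta)}{n}\Big).
\end{equation}
Here $\alpha_*\in\A$ approximates $\alpha_0$, $M$ is a mean square continuity constant, and $\delta_n$ bounds the critical radii of both $\A$ and $m\circ\A$. Both classes must be bounded. The result does not apply to learners that are not empirical minimizers, such as nearest neighbors or greedily grown forests.

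The main contribution of this paper is to replace $M\delta_n^2$ by the error of any regression learner. Let $R_k$ be the mean square error the learner would have if it saw $k$ values of $\alpha_0$, at random regressors, with Gaussian noise of variance $\sigma^2$. Suppose $|\alpha_0|\le B$ and $\sigma^2\le M+B^2$. Using only the observed data, we construct $\ah$ with
\begin{equation}\label{eq:new}
\E\|\ah-\alpha_0\|^2\le(1+\varepsilon/2)R_k,\qquad k\asymp\frac{\varepsilon\sigma^2n}{M+B^2},
\end{equation}
for any $\varepsilon\in(0,1]$. The learner need not be stable or have a range of small complexity. Theorem \ref{thm:main} gives the full statement, which includes deviation bounds, misspecification and functionals that are not mean square continuous. Taking least squares as the learner gives \eqref{eq:old} with no complexity or boundedness condition on $m\circ\A$, and with constant one on the approximation error. Taking a minimax learner gives the minimax rate, in the worst case over functionals.

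A second contribution removes the factor $1+\varepsilon/2$ and the restriction to the $L^2$ norm. When $m$ integrates against a signed measure and the learner accepts two-point labels, Theorem \ref{thm:exact} gives an estimator with the same expectation as the learner and no larger variance, for every linear summary at once.

A third contribution is to identify what cannot be improved. The order of $M+B^2$ in \eqref{eq:new} is necessary. One would also like a reduction that calls the learner polynomially many times, and Theorem \ref{thm:calls} shows that none exists. Our results therefore describe what is statistically attainable. They do not provide a practical algorithm, and they do not assert that the estimator of CNQS has the improved bounds.

Automatic estimators of $\alpha_0$ have been analyzed for the Lasso by \citet{CNS22}, for kernel ridge regression by \citet{Singh}, and for adversarial criteria by \citet{CNSS}. \citet{LBKL} treat general M-estimands. \citet{CCF} treat endogenous first steps and shape constraints, with rates governed by the modulus of an empirical process. The rates in this literature are tied to a particular criterion and function class. We know of no earlier result that transfers the guarantee of an arbitrary regression learner.

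Several of our ingredients come from elsewhere. \citet{HKLM} reduce agnostic to realizable learning by running a learner on all labelings of a sample and selecting on fresh data. Their selection step pays for the total number of labelings, which loses the fast rate needed here. We use instead the PAC-Bayes change of measure \citep{Catoni}. Minimax comparison of truncated loss differences is due to \citet{AC} and is related to $\rho$-estimation \citep{BBS}. The variance term that gives constant one comes from $Q$-aggregation \citep{DRZ,LR}. Our penalty resembles regularization by denoising \citep{REM}. What is new is a cross-fitted form of this penalty that cancels the information cost of searching over labels, with no knowledge of the design. \citet{LBP} use signed kernels as a step toward approximate Markov reductions between experiments. We use a signed kernel directly, as a contraction in $L^2$.

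Section \ref{sec:lin} gives the estimators and results for linear effects of a conditional mean. Section \ref{sec:gen} extends the main bound to generalized regressions and nonlinear effects. Section \ref{sec:lim} gives the lower bounds. Proofs are in the Appendix.

\section{Linear Effects for a Conditional Mean}\label{sec:lin}

\subsection{Parameters of Interest}

The data $W_1,\dots,W_n$ are i.i.d.\ copies of $W$, which includes an outcome $Y$ and regressors $X$. Write $\|f\|^2=\int f^2\,dP_X$. The distribution $P_X$ is unknown and unrestricted. The parameter is $\theta_0=\E[m(W,\gamma_0)]$, where $\gamma_0(X)=\E[Y\mid X]$ and $m(w,\cdot)$ is known and linear. We suppose that there is a representer $\alpha_0$, with $\|\alpha_0\|<\infty$, such that
\[
\E[m(W,a)]=\E[\alpha_0(X)a(X)]
\]
for the functions $a$ under consideration. The Riesz loss of CNQS is $\ell(w,a)=-2m(w,a)+a(x)^2$. It satisfies
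\begin{equation}\label{eq:risk}
\E[\ell(W,a)-\ell(W,a')]=\|a-\alpha_0\|^2-\|a'-\alpha_0\|^2 .
\end{equation}

A \emph{learner} is any map $A$ from $k$ labeled points $(x_i,y_i)$ to a set $\A$ of functions with $|a|\le B$. The bound can be enforced by clipping. We assume that the output of $A$, and $m$ applied to that output, are jointly measurable in all arguments. Randomized learners are handled by conditioning on the seed.

\begin{assumption}\label{as:1}
For some $M>0$ and $r\ge0$, and all $a,a'\in\A$,
\[
\E[m(W,a-a')^2]\le M(\|a-a'\|^2+r^2).
\]
\end{assumption}

Mean square continuity, as assumed by CNQS, gives $r=0$. If the left side is merely bounded on $\A$, the assumption holds for every $M$ with some $r$. Thus $M$ may be viewed as a tuning constant, and $r$ need not be known. The H\"older form of continuity in \citet{CNS23} is also covered.

\subsection{Estimation}\label{sec:est}

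The learner will be run on simulated labels. A \emph{label model with noise level $\sigma$} is a family of distributions $(\nu_t)_{|t|\le B}$ on $\mathbb R$ with
\begin{equation}\label{eq:kl}
\KL(\nu_t,\nu_{t'})\le(t-t')^2/(2\sigma^2).
\end{equation}
One example is $\nu_t=N(t,\sigma^2)$. Another is the distribution on $\{-b,b\}$ with mean $t$, where $b^2=B^2+2\sigma^2$; its $\chi^2$ divergence is $(t-t')^2/(b^2-t'^2)$.

Fix a label model and $\varepsilon\in(0,1]$. Put $\Lambda=(\sqrt M+B)^2$ and $\tau=64\Lambda$, and choose an integer $J$ with
\begin{equation}\label{eq:J}
(J-1)\sigma^2\ge804\Lambda/\varepsilon .
\end{equation}
Two folds suffice if $\sigma$ is large, and any $\sigma>0$ is allowed if $J$ is large. We have not optimized the numerical constants. After discarding a remainder, suppose that $n=Jk$, and let $N=n-k$. The estimator is constructed as follows.

\begin{enumerate}
\item Split the indices into folds $I_1,\dots,I_J$ of size $k$. For $y\in\mathbb R^n$, let $a_j^y$ be the output of $A$ on $(X_i,y_i)_{i\in I_j}$. Denote the out-of-fold average by
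\[
\Av c_{ji}=\frac1{JN}\sum_{j=1}^J\sum_{i\notin I_j}c_{ji}.
\]
\item Given a distribution $Q$ on $[-B,B]^n$, draw $u\sim Q$ and then independent labels $y_i\sim\nu_{u_i}$. Draw $(u',y')$ independently in the same way from $Q'$. Let $\Es$ be the expectation over these draws, with the data fixed. With $\psi_\tau(t)=\max\{-\tau,\min(t,\tau)\}$, define
\begin{align*}
\hat T(Q,Q')&=\Es\Av\psi_\tau\big(\ell(W_i,a_j^y)-\ell(W_i,a_j^{y'})\big),\\
\hat\Delta(Q,Q')&=\Es\Av\{a_j^y(X_i)-a_j^{y'}(X_i)\}^2,\\
\hat S(Q)&=\Es\Av\{a_j^y(X_i)-u_i\}^2 .
\end{align*}
\item Let $\hat Q$ minimize $\max_{Q'}G(Q,Q')$, where
\[
G(Q,Q')=\hat T(Q,Q')+\tfrac14\{\hat\Delta(Q,Q')-\hat\Delta(Q,Q)\}+\tfrac\varepsilon8\{\hat S(Q)-\hat S(Q')\}.
\]
\item Return $\ah=J^{-1}\sum_j\Es[a_j^y]$, with $y$ generated from $\hat Q$.
\end{enumerate}

Lemma \ref{lem:exist} shows that $\hat Q$ exists. The vector $u$ is a guess at the values $\alpha_0(X_i)$. The term $\hat T$ compares two guesses by the out-of-fold Riesz loss of the functions they produce. The penalty $\hat S$ is small when the learner, trained on one part of the guess, predicts the rest of it. By \eqref{eq:kl}, the amount a guess can overfit is proportional to its squared distance from the true values. The penalty and $\hat\Delta$ together charge more than this amount.

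\subsection{Convergence Rates for $\ah$}

Let $\alpha_*$ be any fixed function with $|\alpha_*|\le B$. It need not belong to $\A$, and the estimator does not use it. Let $Q^*$ be the point mass at $u^*=(\alpha_*(X_i))_{i\le n}$. With $y$ generated from $Q^*$, define
\[
\hat R=\frac1J\sum_{j=1}^J\Es\|a_j^y-\alpha_*\|^2,\qquad R_k=\E\hat R .
\]
Thus $R_k$ is the mean square error of the learner in an ordinary, correctly specified regression, with $k$ regressors drawn from $P_X$ and labels from $\nu_{\alpha_*(X)}$. The variable $\hat R$ is the same error conditional on the regressors, averaged over folds.

\begin{theorem}\label{thm:main}
If Assumption \ref{as:1} and \eqref{eq:J} hold, then for each $\alpha_*$ there is a random variable $\xi$ with $\E e^{\xi}\le1$ such that
\begin{equation}\label{eq:main}
\|\ah-\alpha_0\|^2\le\big(\|\alpha_*-\alpha_0\|+\hat R^{1/2}\big)^2+\frac\varepsilon2\hat R+\frac{r^2}{16}+\frac{134\Lambda\,\xi}{n}.
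\end{equation}
In particular, with probability at least $1-\zeta$ the bound holds with $\ln(1/\zeta)$ in place of $\xi$, and
\begin{equation}\label{eq:mean}
\E\|\ah-\alpha_0\|^2\le\big(\|\alpha_*-\alpha_0\|+R_k^{1/2}\big)^2+\frac\varepsilon2R_k+\frac{r^2}{16}.
\end{equation}
\end{theorem}

Setting $r=0$ and $\alpha_*=\alpha_0$ gives \eqref{eq:new}. The learner has to perform well at only one pair $(P_X,\alpha_*)$. So whatever adaptation it has to smoothness, sparsity or the intrinsic dimension of $X$ passes to $\ah$.

To compare with \eqref{eq:old}, take $\alpha_*\in\A$ and let $\mathcal F=\{t(a-\alpha_*):a\in\A,\ 0\le t\le1\}$. This is the centering in Theorem 3.2 of CNQS, from which they derive their Theorem 2.1. Let $\delta_n>0$ bound the critical radius of $\mathcal F$, in the sense that
\[
\E\sup_{f\in\mathcal F,\ \|f\|\le\delta_n}\Big|\frac1n\sum_{i=1}^ns_if(X_i)\Big|\le\delta_n^2
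\]
for independent random signs $s_i$. As usual, suppose that $\A$ is pointwise separable and admits a measurable least squares fit.

\begin{corollary}\label{cor:crit}
Suppose Assumption \ref{as:1} holds and $B\ge1$. Let $A$ be least squares over $\A$, with two-point labels, $J=2$, $\varepsilon=1$ and $\sigma^2=804\Lambda$. Then with probability at least $1-\zeta$, for a universal constant $C$,
\[
\|\ah-\alpha_0\|\le\|\alpha_*-\alpha_0\|+\frac r4+C(\sqrt M+B)\Big(\delta_n+\sqrt{\frac{\ln(2/\zeta)}n}\Big).
\]
\end{corollary}

For $r=0$, fixed $B$ and $M\ge1$, this gives the bound \eqref{eq:old}. The critical radius of $m\circ\A$ has disappeared, and neither $m$ nor $\alpha_0$ has to be bounded. Unlike the estimator of CNQS, ours takes $M$ as an input.

The next result shows that the regression error is the right measure of difficulty. Let $\mathcal M$ be any set of pairs $(P_X,f)$ with $|f|\le B$. Let $\mathfrak R_n^{\rm reg}(\sigma)$ be the minimax mean square error over $\mathcal M$ for regression with $n$ observations and $N(0,\sigma^2)$ noise. For a functional $m$, let $\mathfrak R_n(m,M)$ be the minimax mean square error for $\alpha_0$. Here the maximum is over all laws of $W$ with $(P_X,\alpha_0)\in\mathcal M$ and $\E[m(W,h)^2]\le M\|h\|^2$ for all bounded $h$.

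\begin{corollary}\label{cor:minimax}
If $M\ge2B^2$, $\sigma^2=M/2$ and $n\ge4700$, then for every $\mathcal M$,
\[
\mathfrak R_n^{\rm reg}(\sigma)\le\sup_m\mathfrak R_n(m,M)\le\tfrac32\,\mathfrak R^{\rm reg}_{\lfloor n/4700\rfloor}(\sigma).
\]
\end{corollary}

Classical descriptions of minimax rates use metric entropy \citep{Birge,YB}. This equivalence needs no such description. The model may be nonconvex, need not be totally bounded, and may restrict the design and the representer jointly. We give three examples, each with $\varepsilon=1$.

\begin{example}[Neural Nets]
Suppose $X\in[0,1]^{d_x}$ and $\alpha_0$ lies in a H\"older ball of smoothness $\beta$. With standard normal noise, least squares over the bounded sparse ReLU networks of \citet[Corollary 1]{SH} has $R_k\le Ck^{-2\beta/(2\beta+d_x)}\ln^3k$ for every $P_X$. Theorem \ref{thm:main} with $\sigma=1$ gives this rate for every mean square continuous functional. The neural net result of CNQS, their Corollary 2.2, also requires that $m\circ\A$ be representable as a network.
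\end{example}

\begin{example}[Average Treatment Effect with Weak Overlap]\label{ex:ate}
Let $X=(D,Z)$ with binary $D$, and $m(W,h)=h(1,Z)-h(0,Z)$. Then $\alpha_0=D/\pi(Z)-(1-D)/(1-\pi(Z))$, where $\pi$ is the propensity score. Mean square continuity fails if $\pi$ approaches $0$ or $1$. Assume only $\|\alpha_0\|<\infty$, choose any $B\ge1$, and put $t_B=\E[\alpha_0^21\{|\alpha_0|>B\}]$. For $|h|\le2B$,
\[
\E[m(W,h)^2]\le2\E[|\alpha_0|h^2]\le2B\|h\|^2+8B^2\E(|\alpha_0|-B)_+\le2B(\|h\|^2+t_B),
\]
because $4B(t-B)\le t^2$. So Assumption \ref{as:1} holds with $M=2B$ and $r^2=t_B$. Take $\sigma=B$ and $J=4700$, and let $\alpha_*$ be $\alpha_0$ clipped at $\pm B$. Then \eqref{eq:mean} gives $\E\|\ah-\alpha_0\|^2\le3t_B+3R_k$. No overlap constant enters the estimator or the bound.
\end{example}

\begin{example}[Average Derivative]
Let $X=(D,Z)\in\mathbb R^{d_x}$, where $D$ has conditional density $f(d\mid z)>0$ on $\mathbb R$. The representer of the average derivative is $\alpha_0=-\partial_d\ln f$. Suppose $|\alpha_0|\le B$ and $\alpha_0$ is uniformly H\"older in $d$ with exponent $\beta\le1$. For $0<t\le1$ use $m_t(W,h)=\{h(D+t,Z)-h(D-t,Z)\}/(2t)$. Since $f(d+s\mid z)\le e^{B|s|}f(d\mid z)$, Assumption \ref{as:1} holds for $m_t$ with $M=e^Bt^{-2}$ and $r=0$. Its representer is
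\[
\frac1{2t}\int_{-t}^t\alpha_0(d+s,z)\frac{f(d+s\mid z)}{f(d\mid z)}\,ds=\alpha_0(d,z)+O(t^\beta).
\]
Apply \eqref{eq:mean} to $m_t$ with $\sigma=1$, $\alpha_*=\alpha_0$ and $k\asymp nt^2$. This gives $\E\|\ah-\alpha_0\|^2=O(t^{2\beta}+R_k)$, even for learners with discontinuous output. If $R_k=O(k^{-2\beta/(2\beta+d_x)})$, the best $t$ gives the rate $n^{-2\beta/(2\beta+d_x+2)}$.
\end{example}

\subsection{An Exact Comparison with Regression}

For many functionals the comparison can be made exact.

\begin{assumption}\label{as:2}
$m(w,h)=\int h\,d\mu_w$ for a kernel $\mu_w$ of finite signed measures, $\E[m(W,h)^2]\le M\|h\|^2$ for all bounded $h$, and $|\alpha_0|\le B$.
\end{assumption}

The first condition holds for treatment effects, policy effects and finite differences. Fix $p\in(0,1)$ and $b>0$ with
\begin{equation}\label{eq:b}
b^2\ge B^2+\frac p{1-p}(\sqrt M+B)^2 .
\end{equation}
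Consider a regression sample of $n$ independent slots $S_i$. Each slot is empty with probability $1-p$. Otherwise it holds a pair $(X,\tilde Y)$ with $X\sim P_X$, $\tilde Y\in\{-b,b\}$ and $\E[\tilde Y\mid X]=\alpha_0(X)$. Let $A(S_1,\dots,S_n)$ be any bounded learner for this sample, and let $\hat a$ denote its output.

A bounded function $h$ of one slot can be written uniquely as $h(x,y)=h(\emptyset)+h_0(x)+yh_1(x)$ on nonempty slots. Replace the unobserved label by the functional, by setting
\[
\mathcal K_wh=h(\emptyset)+p\{h_0(x)+m(w,h_1)\},
\]
where $x$ is the regressor in $w$. This is integration of $h$ against a finite signed measure. Applying it to each argument of the learner gives the estimator
\[
\tilde\alpha=(\mathcal K_{W_1}\otimes\dots\otimes\mathcal K_{W_n})A .
\]

\begin{theorem}\label{thm:exact}
If Assumption \ref{as:2} and \eqref{eq:b} hold, then for every finite signed measure $\phi$,
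\[
\E\int\tilde\alpha\,d\phi=\E\int\hat a\,d\phi,\qquad\Var\int\tilde\alpha\,d\phi\le\Var\int\hat a\,d\phi .
\]
In particular $\E\{\tilde\alpha(x)-\alpha_0(x)\}^2\le\E\{\hat a(x)-\alpha_0(x)\}^2$ for every $x$, and $\E\|\tilde\alpha-\alpha_0\|^2\le\E\|\hat a-\alpha_0\|^2$.
\end{theorem}

Pointwise and weak norm guarantees therefore transfer too. For example, take $d\phi=(\hat\gamma-\gamma_0)\,dP_X$ with $\hat\gamma$ from an independent sample. The second order remainder of the debiased estimator then has no larger mean square with $\tilde\alpha$ than with the infeasible $\hat a$.

The ratio of expected sample size to squared label size is $pn/b^2$. With $p=B/(\sqrt M+2B)$ and equality in \eqref{eq:b}, it equals $n/(\sqrt M+2B)^2$. No result of this form can have a ratio above $n/M$. To see this, let $X$ be constant and $m(W,h)=Yh$ with $Y=\pm\sqrt M$. The sum of the labels divided by $pn$ is unbiased and has variance $b^2/(pn)$ at $\alpha_0=0$, while the Cram\'er--Rao bound for the observed data is $M/n$. So the constant is sharp as $M/B^2\to\infty$.

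\subsection{Large Sample Inference for $\theta_0$}

Split the data into a fixed number of cross-fitting groups of about equal size. For observation $i$, let $\hat\gamma_{(i)}$ and $\ah_{(i)}$ be computed without its group, the latter as in Section \ref{sec:est}. Let $\hat\theta$ and $\hat V$ be the sample mean and variance of
\[
m(W_i,\hat\gamma_{(i)})+\ah_{(i)}(X_i)\{Y_i-\hat\gamma_{(i)}(X_i)\}.
\]

\begin{corollary}\label{cor:inf}
Suppose $\E[m(W,h)^2]\le M\|h\|^2$ for all $h\in L^2(P_X)$, $|\alpha_0|\le B$, $\|\gamma_0\|<\infty$, and $\Var(Y\mid X)$ is bounded. Take $\alpha_*=\alpha_0$. If for each group $R_k\to0$, $\|\hat\gamma-\gamma_0\|\to_p0$ and $\sqrt{nR_k}\,\|\hat\gamma-\gamma_0\|\to_p0$, then
\[
\sqrt n(\hat\theta-\theta_0)\to_dN(0,V),\qquad\hat V\to_pV,
\]
where $V=\Var[m(W,\gamma_0)+\alpha_0(X)\{Y-\gamma_0(X)\}]$.
\end{corollary}

Both factors in the product condition are now ordinary regression errors.

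\section{Effects for Generalized Regressions}\label{sec:gen}

Section 3 of CNQS allows $\gamma_0$ to solve an orthogonality condition over a closed linear space $\Gamma\subset L^2(P_X)$, and allows $m$ to be nonlinear. The debiasing function is then the $\alpha_0\in\Gamma$ that satisfies
\begin{equation}\label{eq:wr}
\E[\dot m(W,h)]=\E[v(X)\alpha_0(X)h(X)]\quad\text{for all }h\in\Gamma .
\end{equation}
Here $\dot m$ is the derivative of $m$ at $\gamma_0$, and $v\ge0$ is minus the derivative of the conditional mean of the residual. Write $\|h\|_v^2=\E[v(X)h(X)^2]$.

Let $\hat m(w,\cdot)$, which is linear, and $\hat v(w)$ be estimates of $\dot m$ and $v$ from a separate sample. We condition on that sample. Put $\epsilon_v=\|\E[\hat v(W)\mid X]-v\|$.

\begin{assumption}\label{as:3}
$\A\subset\Gamma$, and $v$ and $|\hat v|$ are bounded by $\bar v$. There are $\lambda\in(0,\bar v]$, $M$ and $\epsilon_m$ such that, for every difference $h$ of two elements of $\A$,
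\[
\|h\|_v^2\ge\lambda\|h\|^2,\qquad\E[\hat m(W,h)^2]\le M\|h\|^2,\qquad|\E[\hat m(W,h)-\dot m(W,h)]|\le\epsilon_m\|h\| .
\]
\end{assumption}

Put $\Lambda_v=(\sqrt M+\bar vB)^2$. Run the procedure of Section \ref{sec:est} with $\varepsilon=1$ and
\[
\ell(w,a)=\frac{-2\hat m(w,a)+\hat v(w)a(x)^2}{\lambda},\qquad\tau=\frac{128\Lambda_v}{\lambda^2},\qquad(J-1)\sigma^2\ge\frac{1572\Lambda_v}{\lambda^2}.
\]

\begin{theorem}\label{thm:gen}
If Assumption \ref{as:3} holds, then for each $\alpha_*$ there is a random variable $\xi$ with $\E e^\xi\le1$ such that
\[
\|\ah-\alpha_0\|_v^2\le\Big(\|\alpha_*-\alpha_0\|_v+\sqrt{\bar v\hat R}\Big)^2+\frac\lambda2\hat R+\frac{32(\epsilon_m+B\epsilon_v)^2}{\lambda}+\frac{262\Lambda_v\,\xi}{\lambda n}.
\]
\end{theorem}

If $v\ge\lambda$, the left side is at least $\lambda\|\ah-\alpha_0\|^2$. For fixed $\lambda$ and $\bar v$, this is the counterpart of Theorems 3.2 and 3.4 of CNQS, with the critical radii replaced by the unweighted regression error $\hat R$. Their results do not require a separate sample for $\hat v$, and they impose curvature only on differences from $\alpha_*$.

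\section{Limits of the Reduction}\label{sec:lim}

Corollary \ref{cor:minimax} shows that the noise level must grow with $M$. It must also grow with $B$, because the design is unknown.

\begin{proposition}\label{prop:B}
Let $0<M\le B^2/4$ and $0<t\le2nM/B^2$. There are a functional and two distributions of a binary $X$ that satisfy Assumption \ref{as:2} and have the following property. For every estimator, under at least one of them,
\[
\Pr\big(\|\ah-\alpha_0\|^2\ge B^2t/(32n)\big)\ge e^{-t}/4 .
\]
\end{proposition}

With a binary regressor and noise variance of order $M$, clipped cell means have error $O(M/n)$ as $n\to\infty$. Hence $\Lambda$ cannot be replaced by a multiple of $M$ in Theorem \ref{thm:main}.

Both of our estimators use the learner on all label vectors. The last result shows that exponential effort is unavoidable when nothing is known about the learner except its error. A \emph{procedure with $c$ calls} sees the data and an independent random seed. It then chooses at most $c$ labeled samples of size $k$, adaptively and arbitrarily, receives the learner's output on each, and returns an estimate.

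\begin{theorem}\label{thm:calls}
Fix $n$, $k$ and a label model with $B=3$. Let $\vartheta>0$ be the total variation distance between $\nu_{3/2}$ and $\nu_3$, and put $q=\exp(-k\vartheta^2/162)$. There is a finite covariate space for Example \ref{ex:ate} with the following property. For every procedure with $c$ calls, there are a distribution with propensity score in $\{1/3,2/3\}$ and a learner with $R_k\le27q$ at $\alpha_*=\alpha_0$, such that
\[
\Pr\big(\|\ah-\alpha_0\|^2<1/16\big)\le3(c+2)q .
\]
\end{theorem}

In these instances Assumption \ref{as:1} holds with $M=9/2$ and $r=0$. With $k=n/J$ and $J$ constant, the estimator of Theorem \ref{thm:main} has error exponentially small in $n$. Any procedure making subexponentially many calls is inconsistent. The theorem leaves open efficient reductions for particular learners.

\appendix
\section{Proofs}

We first give three results that apply to a general loss $\ell$ in the procedure of Section \ref{sec:est}.

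\begin{lemma}\label{lem:exist}
A measurable minimizer $\hat Q$ exists, and $G(\hat Q,Q')\le0$ for all $Q'$.
\end{lemma}

\begin{proof}
The distributions on $[-B,B]^n$ form a convex set that is compact and metrizable in the weak topology. By \eqref{eq:kl} and Pinsker's inequality, the law of $y$ given $u$ is continuous in total variation. The integrands defining $G$ are bounded, so $G$ is jointly continuous.

The function $G$ is affine in $Q'$. It is convex in $Q$, because $\hat\Delta(Q,Q)$ is twice an average of variances and so is concave. Since $\psi_\tau$ is odd, $\hat T(Q,Q)=0$, and therefore $G(Q,Q)=0$. The minimax theorem of \citet{Sion} gives
\[
\min_Q\max_{Q'}G(Q,Q')=\max_{Q'}\min_QG(Q,Q')\le\max_{Q'}G(Q',Q')=0 .
\]
The criterion is measurable in the data and continuous in $Q$ on a compact metric space. It therefore has a measurable minimizer \citep[Theorem 18.19]{AB}.
\end{proof}

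Put $s^2=(J-1)\sigma^2$ and $K(Q)=\int n^{-1}\sum_i(u_i-u_i^*)^2\,Q(du)$, so that $K(Q^*)=0$.

\begin{lemma}\label{lem:pac}
Let $g$ be bounded, with $\E e^{g(W,a,a')}\le1$ for all $a,a'\in\A$. There is a bounded random variable $\xi$ with $\E e^\xi\le1$ such that, simultaneously for all $Q$ and $Q'$,
\[
\Es\Av g(W_i,a_j^y,a_j^{y'})\le\frac{K(Q)+K(Q')}{2s^2}+\frac\xi N .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j=\bigotimes_{i\in I_j}\nu_{u_i^*}$, and define
\[
\xi^{(j)}=\ln\iint\exp\Big\{\sum_{i\notin I_j}g(W_i,a_j^y,a_j^{y'})\Big\}\,\Pi_j(dy)\,\Pi_j(dy').
\]
The measure $\Pi_j$ and the map $y\mapsto a_j^y$ depend on the data only through fold $j$. Conditioning on that fold and using Fubini's theorem gives $\E e^{\xi^{(j)}}\le1$.

Let $\Pi_{j,Q}$ be the law of $(y_i)_{i\in I_j}$ under $Q$. The Donsker--Varadhan inequality, $\int F\,d\Pi'\le\KL(\Pi',\Pi)+\ln\int e^F\,d\Pi$, gives
\[
\Es\sum_{i\notin I_j}g(W_i,a_j^y,a_j^{y'})\le\KL(\Pi_{j,Q},\Pi_j)+\KL(\Pi_{j,Q'},\Pi_j)+\xi^{(j)}.
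\]
By convexity of the divergence and \eqref{eq:kl}, $\sum_j\KL(\Pi_{j,Q},\Pi_j)\le nK(Q)/(2\sigma^2)$. Sum over $j$, divide by $JN$, and use $n/(JN)=1/(J-1)$. The result follows with $\xi=J^{-1}\sum_j\xi^{(j)}$, for which $\E e^\xi\le1$ by convexity.
\end{proof}

\begin{proposition}\label{prop:master}
Let $L(a)=\E[\omega(X)\{a(X)-\alpha_0(X)\}^2]$ for a bounded weight $\omega\ge0$, and let $r_0\ge0$. Suppose that for all $a,a'\in\A$, with $U=\ell(W,a)-\ell(W,a')$, we have $\E U^2<\infty$, $\E[\omega(a-a')^2]\ge\|a-a'\|^2$, and
\begin{equation}\label{eq:C}
L(a)-L(a')\le\E U-\frac{\E U^2}\tau+\frac{\|a-a'\|^2}{16}+r_0^2 .
\end{equation}
Write $\bar L(Q)=J^{-1}\sum_j\Es L(a_j^y)$. If $H\ge\tau+3B^2$ and $s^2\ge12H/\varepsilon$, then there is a bounded $\xi$ with $\E e^\xi\le1$ such that
\[
L(\ah)\le\bar L(Q^*)+\frac\varepsilon2\hat R+r_0^2+\frac{2H\xi}n .
\]
\end{proposition}

\begin{proof}
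Write $Q=\hat Q$, $K=K(\hat Q)$ and $\Delta(Q,Q')=J^{-1}\sum_j\Es\|a_j^y-a_j^{y'}\|^2$.

\emph{Step 1: deviation bounds.} We have $e^{\psi_1(t)}\le1+t+t^2$ for every real $t$. Hence $\E e^{-\psi_\tau(U)/\tau}\le\exp(-\E U/\tau+\E U^2/\tau^2)$. By \eqref{eq:C}, Lemma \ref{lem:pac} applies to
\[
g_1=\tau^{-1}\{L(a)-L(a')-\|a-a'\|^2/16-r_0^2-\psi_\tau(U)\}.
\]
Next let $h=(a-a')^2/(4B^2)$, which takes values in $[0,1]$. The same elementary inequality gives $\E e^{-h/2}\le e^{-\E h/4}$ and $\E e^h\le e^{2\E h}$. So the lemma also applies to $g_2=\E h/4-h/2$, to $g_3=h-2\E h$, and to the function $g_4$ obtained from $g_3$ by replacing $a'$ with $\alpha_*$.

Use $g_1$ and $g_2$ at $(Q,Q^*)$, $g_3$ at $(Q,Q)$, and $g_4$ at $(Q^*,Q^*)$. This gives
\begin{align}
\bar L(Q)-\bar L(Q^*)&\le\hat T(Q,Q^*)+\tfrac1{16}\Delta(Q,Q^*)+r_0^2+\tau\Big(\frac K{2s^2}+\frac{\xi_1}N\Big),\label{a1}\\
\tfrac1{16}\Delta(Q,Q^*)&\le\tfrac18\hat\Delta(Q,Q^*)+B^2\Big(\frac K{2s^2}+\frac{\xi_2}N\Big),\label{a2}\\
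\tfrac14\hat\Delta(Q,Q)&\le\tfrac12\Delta(Q,Q)+B^2\Big(\frac K{s^2}+\frac{\xi_3}N\Big),\label{a3}\\
\tfrac14\hat S(Q^*)&\le\tfrac12\hat R+B^2\frac{\xi_4}N.\label{a4}
\end{align}

\emph{Step 2: optimality and averaging.} By Lemma \ref{lem:exist},
\begin{equation}\label{a5}
\hat T(Q,Q^*)\le\tfrac14\hat\Delta(Q,Q)-\tfrac14\hat\Delta(Q,Q^*)-\tfrac\varepsilon8\hat S(Q)+\tfrac\varepsilon8\hat S(Q^*).
\end{equation}
By convexity of $L$, the bias-variance identity, and the assumption on $\omega$,
\begin{equation}\label{a6}
L(\ah)\le\frac1J\sum_jL(\Es a_j^y)\le\bar L(Q)-\tfrac12\Delta(Q,Q).
\end{equation}
Adding \eqref{a1}, \eqref{a2}, \eqref{a3}, \eqref{a5} and \eqref{a6} gives
\begin{equation}\label{a7}
\begin{split}
L(\ah)\le{}&\bar L(Q^*)+r_0^2+\frac{\tau\xi_1+B^2\xi_2+B^2\xi_3}N\\
&+\frac{HK}{2s^2}-\tfrac18\hat\Delta(Q,Q^*)-\tfrac\varepsilon8\hat S(Q)+\tfrac\varepsilon8\hat S(Q^*).
\end{split}
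\end{equation}

\emph{Step 3: the penalty cancels the information cost.} Generate $(u,y)$ from $Q$ and $y'$ from $Q^*$. For $i\notin I_j$,
\[
u_i-u_i^*=\{u_i-a_j^y(X_i)\}+\{a_j^y(X_i)-a_j^{y'}(X_i)\}+\{a_j^{y'}(X_i)-u_i^*\}.
\]
Each $i$ lies outside exactly $J-1$ folds, so $\Es\Av(u_i-u_i^*)^2=K$. Squaring and averaging therefore gives
\[
K\le3\{\hat S(Q)+\hat\Delta(Q,Q^*)+\hat S(Q^*)\}.
\]
Since $H/(2s^2)\le\varepsilon/24$ and $\varepsilon\le1$, the second line of \eqref{a7} is at most $\varepsilon\hat S(Q^*)/4$. Bound this by \eqref{a4}. The conclusion follows with
\[
\xi=\frac n{2NH}\,(\tau\xi_1+B^2\xi_2+B^2\xi_3+\varepsilon B^2\xi_4).
\]
Because $N\ge n/2$, the coefficients of the $\xi_l$ are nonnegative and sum to at most one. Convexity then gives $\E e^\xi\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\omega=1$. With $h=a-a'$ we have $U=-2m(W,h)+(a+a')h$. By Assumption \ref{as:1} and Minkowski's inequality,
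\[
\E U^2\le4\Lambda(\|h\|^2+r^2)=\tau(\|h\|^2+r^2)/16 .
\]
Together with \eqref{eq:risk}, this gives \eqref{eq:C} with $r_0^2=r^2/16$. Apply Proposition \ref{prop:master} with $H=67\Lambda$, for which its condition on $s^2$ is \eqref{eq:J}. Minkowski's inequality gives $\bar L(Q^*)\le(\|\alpha_*-\alpha_0\|+\hat R^{1/2})^2$, and \eqref{eq:main} follows.

Markov's inequality gives $\Pr(\xi>\ln(1/\zeta))\le\zeta$. Jensen's inequality gives $\E\xi\le0$ and $\E\hat R^{1/2}\le R_k^{1/2}$, which prove \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
We bound the regression error by the standard localization argument. Here $k=n/2$ and $1\le B^2\le b^2\le1609\Lambda$. Let $\eta$ be the label minus $\alpha_*(X)$, and put $\varphi_f=f^2-2\eta f$ for $f\in\mathcal F$. Then $\E\varphi_f=\|f\|^2$, $|\varphi_f|\le6b|f|\le12b^2$, and $\varphi_f$ is $8b$-Lipschitz in the value of $f$.

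For $\varrho\ge\delta_n$, let $V_\varrho$ be the supremum of $(\E-\E_k)\varphi_f$ over $f\in\mathcal F$ with $\|f\|\le\varrho$, where $\E_k$ is the sample mean. Since $\mathcal F$ is star shaped, the Rademacher average of this set is at most $\varrho\delta_n$ with $n$ points. It is therefore at most $2\varrho\delta_n$ with $k$ points. Symmetrization and contraction \citep[Theorem 4.12]{LT} give $\E V_\varrho\le Cb\varrho\delta_n$. Talagrand's inequality \citep{Bousquet} then gives, with probability at least $1-e^{-t}$,
\[
V_\varrho\le C\big(b\varrho\delta_n+b\varrho\sqrt{t/n}+b^2t/n\big).
\]
The right side is less than $\varrho^2$ when $\varrho^2=C_1\Lambda(\delta_n^2+t/n)$ for a large universal $C_1$.

Let $\hat f$ be the least squares fit minus $\alpha_*$, so that $\E_k\varphi_{\hat f}\le0$. By convexity the same inequality holds for every multiple of $\hat f$ by a number in $[0,1]$. If $\|\hat f\|\ge\varrho$, rescaling to norm $\varrho$ shows that $V_\varrho\ge\varrho^2$. Hence $\Pr\{\|\hat f\|^2\ge C_1\Lambda(\delta_n^2+t/n)\}\le e^{-t}$ for all $t\ge0$. Integrating this tail bound gives
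\[
\E\exp\big\{n(\|\hat f\|^2-C_1\Lambda\delta_n^2)/(2C_1\Lambda)\big\}\le2 .
\]
By Jensen's inequality the same holds with $\hat R$ in place of $\|\hat f\|^2$. Thus $\hat R\le C_1\Lambda\{\delta_n^2+2\ln(4/\zeta)/n\}$ with probability at least $1-\zeta/2$. Combine this with \eqref{eq:main} at level $\zeta/2$ and take square roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
For the lower bound, let $W=(X,Y)$ follow the Gaussian regression model and take $m(W,h)=Yh(X)$. The representer is the regression function, and $\E[m(W,h)^2]\le(B^2+\sigma^2)\|h\|^2\le M\|h\|^2$.

For the upper bound, $804\Lambda/\sigma^2\le1608(1+2^{-1/2})^2<4699$, so \eqref{eq:J} holds with $J=4700$ and $\varepsilon=1$. Clipping a learner at $\pm B$ does not increase its error on $\mathcal M$. Apply \eqref{eq:mean} with $\alpha_*=\alpha_0$ and $r=0$, take the supremum over $\mathcal M$, and then take the infimum over learners.
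\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $S$ be one slot and $h$ a bounded function of it. We claim that
\begin{equation}\label{eq:contr}
\E[\mathcal K_Wh]=\E[h(S)],\qquad\E[(\mathcal K_Wh)^2]\le\E[h(S)^2].
\end{equation}
Put $g=h_0+\alpha_0h_1$. Both means equal $h(\emptyset)+p\E g$, by the definition of $\alpha_0$. Subtracting a constant from $h$ changes neither variance, so for the second claim we may suppose $h(\emptyset)=0$. Then
\[
\E[h(S)^2]=p\{\|g\|^2+\E[(b^2-\alpha_0^2)h_1^2]\}\ge p\{\|g\|^2+(b^2-B^2)\|h_1\|^2\}.
\]
On the other hand, $\mathcal K_Wh=p\{g+m(W,h_1)-\alpha_0h_1\}$. Using $(t+t')^2\le t^2/p+t'^2/(1-p)$,
\[
\E[(\mathcal K_Wh)^2]\le p^2\{\|g\|+(\sqrt M+B)\|h_1\|\}^2\le p\Big\{\|g\|^2+\frac p{1-p}(\sqrt M+B)^2\|h_1\|^2\Big\}.
\]
Now \eqref{eq:b} gives \eqref{eq:contr}.

Let $F(S_1,\dots,S_n)=\int\hat a\,d\phi$, with the slots independent of the data. Let $F_i$ be the result of applying $\mathcal K_{W_1},\dots,\mathcal K_{W_i}$ to the first $i$ arguments of $F$ and evaluating the remaining arguments at $S_{i+1},\dots,S_n$. Conditional on $W_1,\dots,W_{i-1}$ and $S_{i+1},\dots,S_n$, there is a fixed bounded $h$ with $F_{i-1}=h(S_i)$ and $F_i=\mathcal K_{W_i}h$. By \eqref{eq:contr} and induction, $\E F_i^2\le\E F_{i-1}^2<\infty$ and $\E F_i=\E F_{i-1}$. Finally, $F_0=\int\hat a\,d\phi$, and $F_n=\int\tilde\alpha\,d\phi$ by Fubini's theorem. The last two statements follow by taking $\phi$ to be a point mass and then integrating over $P_X$.
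\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
Theorem 2.3 of CNQS gives the conclusion under the stated moment conditions, provided that $\ah$ is bounded, both learners are mean square consistent, and $\sqrt n\|\ah-\alpha_0\|\|\hat\gamma-\gamma_0\|\to_p0$. Here $|\ah|\le B$ by construction. Also $\|\ah-\alpha_0\|=O_p(R_k^{1/2})$ by \eqref{eq:mean} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $\omega=v/\lambda$ and $h=a-a'$. Then $\E U^2\le4\Lambda_v\|h\|^2/\lambda^2=\tau\|h\|^2/32$. By \eqref{eq:wr},
\[
L(a)-L(a')=\lambda^{-1}\E[-2\dot m(W,h)+v(a+a')h].
\]
By Assumption \ref{as:3} and the Cauchy--Schwarz inequality, this differs from $\E U$ by at most $\eta\|h\|$, where $\eta=2(\epsilon_m+B\epsilon_v)/\lambda$. Since $\eta\|h\|\le\|h\|^2/32+8\eta^2$, condition \eqref{eq:C} holds with $r_0^2=8\eta^2$.

As $\lambda\le\bar v$, we have $B^2\le\Lambda_v/\lambda^2$, so we may take $H=131\Lambda_v/\lambda^2$. Apply Proposition \ref{prop:master} and multiply by $\lambda$. Minkowski's inequality gives $\lambda\bar L(Q^*)\le\{\|\alpha_*-\alpha_0\|_v+(\bar v\hat R)^{1/2}\}^2$, which completes the proof.
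\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Put $q_0=M/B^2$, $\eta^2=t/(2nq_0)\le1$ and $q_1=(1+\eta)q_0$. Let $W=X\in\{0,1\}$ with $\Pr(X=1)=q_l$ for $l=0,1$, and take $m(w,h)=Bq_0h(1)$. The representer is $(Bq_0/q_l)1\{x=1\}$, which is bounded by $B$. Also $\E[m(W,h)^2]\le(B^2q_0^2/q_l)\|h\|^2\le M\|h\|^2$.

The two representers differ at $x=1$ by at least $B\eta/2$. The divergence between the two samples is at most $nq_0\eta^2/(1-q_0)\le t$. Every test between them therefore errs with probability at least $e^{-t}/4$ under one of them \citep[Theorem 2.2]{Tsybakov}. Apply this to the test that picks the representer nearer to $\ah$ at $x=1$. When it errs, $\|\ah-\alpha_0\|^2\ge q_0(B\eta/4)^2=B^2t/(32n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calls}]
Let $Y=0$, and let $Z$ be uniform on $\{1,\dots,T\}$, where $T\ge(n^2+k^2)/q$ is taken large below. Draw the values $\pi(z)$ independently and uniformly from $\{1/3,2/3\}$. In every case $\|\alpha_0\|^2=9/2$. Put $\chi(1/3)=-2$ and $\chi(2/3)=1$, and choose a set $F$ with $\nu_{3/2}(F)-\nu_3(F)=\vartheta$. On input $(d_i,z_i,y_i)_{i\le k}$, the learner $A_\pi$ returns $\alpha_0$ if the $z_i$ are distinct and
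\begin{equation}\label{eq:test}
\sum_{i=1}^kd_i\,1\{y_i\in F\}\,\chi(\pi(z_i))\ge k\vartheta/6 .
\end{equation}
Otherwise it returns zero.

First consider a true regression sample, averaging also over $\pi$. The $z_i$ are distinct with probability at least $1-q$. Given that they are, the summands in \eqref{eq:test} are independent, lie in $[-2,1]$, and have mean
\[
\tfrac12\{-\tfrac23\nu_3(F)+\tfrac23\nu_{3/2}(F)\}=\vartheta/3 .
\]
By Hoeffding's inequality, \eqref{eq:test} then fails with probability at most $q$. So the average of $R_k$ over $\pi$ is at most $9q$.

Next run the procedure with the learner that always returns zero. Its queries and its output $\alpha^\circ$ depend only on the data and the seed. The observed $Z_i$ are distinct with probability at least $1-q$. Condition on such data and on the seed. The $\pi(z)$ remain independent. The mean of $\chi(\pi(z))$ is $0$ if $z$ was observed with $D=1$, $-1$ if it was observed with $D=0$, and $-1/2$ if it was not observed. For each query with distinct $z_i$, the summands in \eqref{eq:test} are thus independent with nonpositive means. By Hoeffding's inequality, $A_\pi$ returns a nonzero answer to that query with probability at most $q$. Hence, with probability at least $1-cq$, the run with $A_\pi$ is identical to this run and returns $\alpha^\circ$.

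For each unobserved $z$, the event $|\alpha^\circ(1,z)-1/\pi(z)|\ge3/4$ has conditional probability at least $1/2$, independently over $z$. For $T$ large enough, depending only on $n$ and $q$, at least $T/3$ of these events occur with probability at least $1-q$. Each contributes at least $(3T)^{-1}(3/4)^2$ to $\|\alpha^\circ-\alpha_0\|^2$, for a total of at least $1/16$.

Averaged over $\pi$, the probability that $\|\ah-\alpha_0\|^2<1/16$ is therefore at most $(c+2)q$. By Markov's inequality, some $\pi$ has both this probability and $R_k$ no larger than three times the bounds on their averages.
\end{proof}

\end{document}
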